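\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\mdef}{\refstepcounter{theorem}\medskip\noindent({\bf\thetheorem}) }

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\bra}[1]{\langle #1|}

\title{Yang--Baxter homology of the charge-conserving HOMFLYPT operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Here the HOMFLYPT operator of rank $m$ is the charge-conserving Yang--Baxter operator of Hecke type on $m$ colours, with parameter $y^2$, normalised so that its columns sum to $1$. We compute its two-term Yang--Baxter homology, integrally, in every rank and every degree. The case $m=2$ proves the Fibonacci conjecture of Przytycki and Wang. In general the torsion is a direct sum of cyclic modules of orders $1-y^{2g}$, and such a summand occurs if and only if $1\le g\le m$. For $g\ge2$ it first occurs in degree $g(g-1)$.
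\end{abstract}

\section{Introduction}

The homology of racks and quandles was extended to set-theoretic solutions of the Yang--Baxter equation in \cite{CES}, and then to linear solutions by Lebed \cite{Lebed} and Przytycki \cite{Prz}. The basic linear examples are the operators $R_{(m)}$ that give the Jones and HOMFLYPT polynomials. Their homology has been hard to compute. For the Jones operator $R_{(2)}$, Przytycki and Wang conjectured a formula involving Fibonacci numbers \cite{PW1,PW2}. For general $m$ the formulae known to us stop at degree $4$ \cite{PW2,CC}. In this article we determine the homology for all $m$ and in all degrees.

Our operators lie in the setting in which Martin, Rowell and Torzewska classify loop braid representations \cite{MRT}, following \cite{MR}. They work with \emph{charge-conserving} matrices, which can permute the letters of a word but cannot change them. A relation between such matrices is checked on a few colours at a time, and the tensor space falls into sectors that can be indexed combinatorially.

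The operator $R_{(m)}$ is charge conserving. Its boundary map is not, because it deletes a letter of any colour. We give a change of basis that commutes with $R_{(m)}$ and restores $m-1$ conserved charges to the complex. That it commutes is a two-colour calculation. Each resulting sector is a direct sum of Koszul complexes, and these can be listed.

\medskip
The definitions are in \S\ref{s:basics} and earlier work is recalled in \S\ref{s:story}. In \S\ref{s:calc} we set up the calculus that we need, and in \S\ref{s:two} we make the change of basis. The sectors are described in \S\ref{s:con}. The main Theorem is proved in \S\ref{s:main}.

\subsection*{Recipe in brief}

Put $t=y^2$ and $\kk=\Z[t]$. A \emph{charge} is a vector $\nu=(\nu_2,\dots,\nu_m)\in\N^{m-1}$, and $|\nu|$ is the sum of its entries. We use a finite set of \emph{blocks}. There is one unlabelled block $\xi$, of charge $0$ and degree $2$. The other blocks carry a \emph{label}. They are given by the following table, in which $j=|\nu|$.
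\begin{equation}\label{eq:blocks}
\begin{array}{l|c|c|c}
\text{charge }\nu & \text{number of blocks} & \text{degree} & \text{label}\\ \hline
\text{one entry $2$, the others $0$ or $1$} & 1 & j & j\\
\text{all entries $0$ or $1$, with } j\ge2 & j-2 & j & j\\
\text{all entries $0$ or $1$, with } j\ge2 & 1 & j & 1\\
\text{all entries $0$ or $1$, with } j\ge1 & 1 & j+1 & 1
\end{array}
\end{equation}
Let $\beta$ be a finite, possibly empty, sequence of blocks. Write $\deg\beta$ and $\nu(\beta)$ for its total degree and total charge, and $\ell(\beta)$ for the number of its labelled terms. Let $g(\beta)$ be the greatest common divisor of its labels and the entries of $\nu(\beta)$. We put $g(\beta)=0$ when $\ell(\beta)=0$. Then our result is
\begin{equation}\label{eq:answer}
H_n(R_{(m)})\;\cong\;\kk^{f_n}\oplus\bigoplus_{g=1}^{m}\bigl(\kk/(1-t^g)\bigr)^{a_{n,g}},
\end{equation}
where
\begin{equation}\label{eq:mult}
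f_n=\sum_{r\ge0}\binom{m}{n-2r},
\qquad
a_{n,g}=\sum_{\beta\,:\,g(\beta)=g}\binom{m+\ell(\beta)-1}{n-\deg\beta}.
\end{equation}
The multiplicities have rational generating functions, given in Theorem~\ref{th:main}. Examples are in Appendix~\ref{s:app}.

\section{Some basics of Yang--Baxter homology}\label{s:basics}

\mdef Fix $m\ge2$. Let $V$ be the free $\kk$-module on letters $v_1,\dots,v_m$; the index of a letter is its \emph{colour}. Let $T=\bigoplus_{n\ge0}V^{\otimes n}$. It has the words as a basis and is an algebra under concatenation. We write $|x|$ for the degree of a homogeneous $x\in T$. The operator $R=R_{(m)}$ on $V\otimes V$ is
\begin{equation}\label{eq:R}
R(v_av_b)=\begin{cases} v_bv_a & a\ge b,\\ (1-t)\,v_av_b+t\,v_bv_a & a<b.\end{cases}
\end{equation}
Write $R_i$ for $R$ acting in positions $i,i+1$. This is a normalisation of Jimbo's solution \cite{Jimbo,PW1}, and it obeys
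\begin{equation}\label{eq:hecke}
R_1R_2R_1=R_2R_1R_2,\qquad R^2=(1-t)R+t .
\end{equation}

\mdef Let $\varepsilon:V\to\kk$ send every letter to $1$. The two-term Yang--Baxter complex is $C=(T,\partial)$, where on $V^{\otimes n}$
\begin{equation}\label{eq:partial}
\partial=\sum_{i=1}^n(-1)^{i-1}\Bigl((\varepsilon\otimes1)R_1R_2\cdots R_{i-1}-(1\otimes\varepsilon)R_{n-1}\cdots R_{i+1}R_i\Bigr).
\end{equation}
Thus the $i$-th strand is pulled to the left wall, or to the right wall, and absorbed there. The homology of $C$ is $H_n(R_{(m)})$. An overall sign in $\partial$ makes no difference.

\mdef We also use the ring $\KK=\Z[t,t^{-1}]$. The rings $\Z[y]$ and $\Z[y,y^{-1}]$ are flat over $\kk$, so \eqref{eq:answer} gives the homology over these rings too.

\section{The setting, and what was known}\label{s:story}

\subsection{Charge conservation}

\mdef The \emph{content} of a word is its multiset of letters. A matrix is charge conserving in the sense of \cite{MR,MRT} if it preserves content. On $V\otimes V$ such a matrix consists of a scalar for each colour and a $2\times2$ block for each pair of colours.

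In the classification of \cite{MR}, our $R$ has one nation, with $m$ counties of one colour each, and every edge is of type $\mathsf f$. The diagonal gauge freedom of \cite{MR,MRT} has been used to make the columns sum to $1$. We shall not need the classification itself.

\mdef Colour $1$ will play a special role. The \emph{charge} of a word is $\nu=(\nu_2,\dots,\nu_m)$, where $\nu_a$ counts the letters $v_a$. Its \emph{weight} is $\sum_a(a-1)\nu_a$. Let $N_a$ be the operator that multiplies a word by its $\nu_a$.

\subsection{Earlier computations}

Let $F_1=F_2=1,\ F_3=2,\dots$ be the Fibonacci numbers.

\begin{conjecture}[Przytycki--Wang \cite{PW1,PW2}]\label{con:PW}
For $n\ge1$,
\[
H_n(R_{(2)})\cong\kk^2\oplus\bigl(\kk/(1-y^2)\bigr)^{p_n}\oplus\bigl(\kk/(1-y^4)\bigr)^{q_n},
\]
where $q_n=F_1+\dots+F_{n-1}$, $p_1=0$, and $2^n=2+p_n+q_n+p_{n-1}+q_{n-1}$ for $n\ge2$.
\end{conjecture}

\mdef For all $m$, the module $H_2$ was computed in \cite{PW2}. The modules $H_3$ and $H_4$ were computed in \cite{CC}, using a reduction to finitely many ranks in each degree. The only torsion in these degrees has order $1-y^2$ or $1-y^4$. See \cite{Prz26} for a recent account of the subject.

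\mdef Some of our tools have precedents.
\begin{itemize}
\item The interpretation of the two halves of $\partial$ by quantum shuffles is due to Lebed \cite{Lebed}.
\item The splitting in \S\ref{ss:split} and \S\ref{ss:free} is a case of the usual decomposition of a braided Hopf algebra into a quotient and its coinvariants. Tian, Wang and Zhang \cite{TWZ} use a decomposition of this kind, over a field, for the one-term complex. We prove the integral statements that we need.
\item The change of basis in \S\ref{s:two} is of the same kind as Baxter's vertex--face transformation \cite{Baxter} and the duality transformations for exclusion processes \cite{Schuetz,Kuan}.
\end{itemize}

\section{Preparations: a calculus of one-sided operators}\label{s:calc}

\mdef Let $\bra a:V\to\kk$ be the coefficient of $v_a$. On $V^{\otimes n}$ define
\[
D_a=\sum_{i=1}^n(-1)^{i-1}(\bra a\otimes1)R_1\cdots R_{i-1},
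\qquad
D'_a=\sum_{i=1}^n(-1)^{i-1}(1\otimes\bra a)R_{n-1}\cdots R_i .
\]
Each removes one $v_a$ from the content, and $\partial=\sum_a(D_a-D'_a)$. We put $\delta=D'_1$.

For $x\in V^{\otimes p}$ define $L_{ab}(x)$ by
\[
R_1\cdots R_p(x\,v_b)=\sum_av_a\,L_{ab}(x).
\]
For $S\subseteq\{1,\dots,m\}$ let $s_S$ be the word that lists the colours of $S$ in decreasing order. In particular $s_\emptyset=1$.

\begin{lemma}\label{lem:calc}
\begin{enumerate}
\item[(I)] $D_a^2=0$, $\;D_aD_b=-D_bD_a$, and $D_a\delta=-\delta D_a$.
\item[(II)] $D_a(xz)=D_a(x)z+(-1)^{|x|}\sum_bL_{ab}(x)D_b(z)$. Here $L_{a1}(x)$ is $x$ for $a=1$, and is $0$ otherwise. For $b>1$, $L_{1b}(v_c)$ is $(1-t)v_b$ for $c=1$, and is $0$ otherwise.
\item[(III)] If $z$ has charge $\nu$, then $\delta(xz)=t^{|\nu|}\delta(x)z+(-1)^{|x|}x\,\delta(z)$. Also $\delta^2=0$.
\item[(IV)] $D_a(s_S)=(-1)^{i-1}s_{S\setminus a}$ if $v_a$ is the $i$-th letter of $s_S$, and $D_a(s_S)=0$ if $a\notin S$. Also $\delta(s_S)=D_1(s_S)$.
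\end{enumerate}
\end{lemma}

\begin{proof}
(I) The algebra $T$ is a braided bialgebra for the braiding $-R$, with $V$ primitive (see \cite{Rosso,Lebed}). In terms of the components $\Delta_{p,q}$ of its coproduct,
\[
D_a=(\bra a\otimes1)\Delta_{1,n-1},\qquad
D'_a=(-1)^{n-1}(1\otimes\bra a)\Delta_{n-1,1},\qquad
\Delta_{1,1}=1-R .
\]
Coassociativity in degrees $(1,n-2,1)$ gives $D_a\delta=-\delta D_a$. In degrees $(1,1,n-2)$ it gives
\[
D_aD_b=\bigl((\bra b\otimes\bra a)(1-R)\otimes1\bigr)\Delta_{2,n-2}.
\]
By \eqref{eq:R}, both $\bra a\otimes\bra a$ and $\bra a\otimes\bra b+\bra b\otimes\bra a$ annihilate the image of $1-R$. This gives the other two identities.

(II) Split the sum defining $D_a(xz)$ according as $i\le|x|$ or $i>|x|$. The values of $L$ follow from \eqref{eq:R}; note that $R(v_cv_1)=v_1v_c$ for every $c$.

(III) By \eqref{eq:R}, the colour of a strand pulled to the right never decreases. To arrive with colour $1$ it must therefore have colour $1$ throughout. It then gains a factor $t$ at each letter of colour greater than $1$. So $\delta$ deletes each $v_1$ in turn, with coefficient $(-1)^{i-1}t^{c}$, where $i$ is its position and $c$ is the number of letters other than $v_1$ to its right. Both claims follow.

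(IV) On a pair of letters in decreasing order $R$ acts as the flip.
\end{proof}

\section{Two colours at a time: restoring the charges}\label{s:two}

In this section we work over $\KK$.

\mdef For $N\in\N$ put
\[
u_{1,N}=v_1,\qquad u_{a,N}=v_a-t^{-N}v_{a-1}\quad(a\ge2).
\]
Define a linear map $U:T\to T$ by
\[
U(v_{a_1}\cdots v_{a_n})=u_{a_1,n_1}\cdots u_{a_n,n_n},
\qquad n_i=\#\{l>i: a_l=a_i\}.
\]
It sends a word to itself plus words of smaller weight. So $U$ is invertible.

\begin{lemma}\label{lem:gauge}
We have $UR_i=R_iU$ for all $i$. Moreover $\partial U=U\widetilde\partial$, where
\begin{equation}\label{eq:tilde}
\widetilde\partial=D_1-\delta+\sum_{a=2}^m\bigl(1-t^{-N_a}\bigr)D_a .
\end{equation}
\end{lemma}

\begin{proof}
By charge conservation, $R_i$ can only interchange the letters in positions $i,i+1$. This does not change the factors of $U$ in the other positions. So it is enough to consider these two letters.

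Suppose their colours are $a<b$. They contribute vectors $p=u_{a,N}$ and $q=u_{b,N'}$, with the same $N,N'$ in either order. Every colour in $q$ is at least every colour in $p$. Hence $R(qp)=pq$. By \eqref{eq:hecke},
\[
R(pq)=R^2(qp)=(1-t)\,pq+t\,qp .
\]
These are the formulae \eqref{eq:R} for $v_a,v_b$.

Suppose both colours are $a$. The case $a=1$ is clear. For $a\ge2$ the contribution is
\[
u_{a,N+1}u_{a,N}=v_av_a-t^{-N-1}\bigl(v_{a-1}v_a+t\,v_av_{a-1}\bigr)+t^{-2N-1}v_{a-1}v_{a-1}.
\]
Each of the three terms is fixed by $R$. This proves the first claim.

It remains to treat the walls. We have $\varepsilon(u_{1,N})=1$, and $\varepsilon(u_{a,N})=1-t^{-N}$ for $a\ge2$. So for any word $w$,
\[
(\varepsilon\otimes1)U(v_1w)=U(w),\qquad
(\varepsilon\otimes1)U(v_aw)=U\bigl((1-t^{-N_a})w\bigr)\quad(a\ge2).
\]
The last letter of a word has $N=0$, so $(1\otimes\varepsilon)U(wv_a)=0$ for $a\ge2$. Finally $U(wv_1)=U(w)v_1$, so $(1\otimes\varepsilon)U(wv_1)=U(w)$. Substituting into \eqref{eq:partial} gives \eqref{eq:tilde}.
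\end{proof}

\section{Constructions for the main Theorem}\label{s:con}

Here we work over $\kk$. Everything remains valid after extending scalars to $\KK$.

\subsection{Splitting off the decreasing words}\label{ss:split}

\mdef Let $B=\bigcap_a\ker D_a$. It is graded by content. By Lemma~\ref{lem:calc} it is a subalgebra of $T$, and it is stable under $\delta$. It has no elements of degree $1$. Write $B^+$ for its part of positive degree and $B_\nu$ for its part of charge $\nu$.

\begin{lemma}\label{lem:split}
Every element of $T$ is uniquely of the form $\sum_Ss_Sx_S$ with $x_S\in B$. For $x\in B_\nu$,
\begin{align}
D_a(s_Sx)&=D_a(s_S)\,x, \label{eq:Da}\\
(D_1-\delta)(s_Sx)&=(1-t^{|\nu|})\,D_1(s_S)\,x-(-1)^{|S|}s_S\,\delta x .\label{eq:D1}
\end{align}
\end{lemma}

\begin{proof}
The formulae follow from Lemma~\ref{lem:calc}(II)--(IV). Let $D_S$ be the product of the $D_a$ for $a\in S$, in any fixed order. For $x\in B$, the element $D_S(s_{S'}x)$ is $\pm x$ if $S'=S$, and is $0$ unless $S\subseteq S'$.

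For uniqueness, suppose that $\sum s_Sx_S=0$ with some $x_S\ne0$. Applying $D_S$ for a maximal such $S$ gives a contradiction.

For existence, let $w\ne0$, and let $r$ be the largest size of a set $S$ with $D_Sw\ne0$. For $|S|=r$ we have $D_Sw\in B$, by Lemma~\ref{lem:calc}(I) and the maximality of $r$. Subtracting $\sum_{|S|=r}\pm s_SD_Sw$ from $w$, with suitable signs, either gives $0$ or reduces $r$.
\end{proof}

\mdef \label{pa:kos} For $c_1,\dots,c_r$ in a commutative ring $A$, let $\Kos(c_1,\dots,c_r)$ be the Koszul complex. It is the tensor product of the complexes $A\xrightarrow{c_i}A$, placed in degrees $1,0$. Equivalently it is the exterior algebra of $A^r$, with differential the contraction with $(c_1,\dots,c_r)$. So up to isomorphism it depends only on the $GL_r(A)$-orbit of this row.

By Lemmas~\ref{lem:calc}(IV) and~\ref{lem:split}, each $\bigoplus_Ss_SB_\nu$ is a subcomplex for $\widetilde\partial$. With Lemma~\ref{lem:gauge} we obtain
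\begin{equation}\label{eq:sectors}
C\otimes\KK\;\cong\;\bigoplus_\nu\;\Kos\bigl(1-t^{|\nu|},\,1-t^{-\nu_2},\dots,1-t^{-\nu_m}\bigr)\otimes(B_\nu\otimes\KK,-\delta).
\end{equation}
These are the sectors. It remains to understand $(B,\delta)$.

\subsection{Free generators}\label{ss:free}

\mdef Let $I=\bigoplus_Ss_SB^+$. This equals $TB^+$, so it is a left ideal. The quotient $\Lambda=T/I$ is free, with basis the classes $\bar s_S$. The maps $D_a$ preserve $I$ by \eqref{eq:Da}. So does $\delta$, by Lemma~\ref{lem:calc}(III) and because $\delta B^+\subseteq B^+$. Put
\[
\G=\ker\bigl(V\otimes\Lambda\to\Lambda\bigr),\qquad v\otimes\bar w\mapsto\overline{vw}.
\]
Define $\cl:I\to\G$ by
\[
\cl\Bigl(\sum_av_ax_a\Bigr)=\sum_av_a\otimes\bar x_a .
\]
This map is surjective, with kernel $VI$.

\mdef \label{pa:Gbasis} The module $\G$ is free and graded by content. Only two kinds of content occur in it.
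\begin{enumerate}
\item[(a)] The colours of $S$, with one colour $a\in S$ taken twice. Since $\Lambda$ has no such content, this part of $\G$ has rank $1$, with basis $v_a\otimes\bar s_S$.
\item[(b)] The colours of a nonempty set $S$, each taken once. This part of $V\otimes\Lambda$ has basis $v_a\otimes\bar s_{S\setminus a}$, for $a\in S$. The basis element with $a=\max S$ maps to $\bar s_S$. So this part of $\G$ has rank $|S|-1$, and the coefficients with $a\neq\max S$ are free coordinates on it.
\end{enumerate}

\begin{lemma}\label{lem:free}
The map $\cl$ induces an isomorphism $B^+/(B^+)^2\cong\G$. Any set of homogeneous elements of $B^+$ whose classes form a basis of $\G$ generates $B$ freely as an algebra.
\end{lemma}

\begin{proof}
We have $VT=\bigoplus_{S\ne\emptyset}s_SB\oplus B^+$. Therefore
\[
VI=VTB^+=\bigoplus_{S\neq\emptyset}s_SB^+\oplus(B^+)^2 .
\]
This gives the first claim. By induction on degree, the chosen elements generate $B$.

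For freeness, write $P_M$ for the series of ranks of a graded projective module $M$. From the definition of $\G$ we have $P_\G=P_VP_\Lambda-(P_\Lambda-1)$. Hence
\[
\frac1{1-P_\G}=\frac{1}{(1-P_V)P_\Lambda}=\frac{P_T}{P_\Lambda}=P_B .
\]
The last equality holds by Lemma~\ref{lem:split}, which also shows that $B$ is projective. So the surjection from the free algebra to $B$ is, in each degree, a surjection between projective modules of the same finite rank. It is therefore an isomorphism.
\end{proof}

\subsection{A homotopy}

\mdef At $t=1$ the operator $R$ is the flip, and $\delta=D_1$. Since $D_1$ vanishes on the direct summand $B$, it follows that $\delta B\subseteq(1-t)B$. So we may write $\delta=(1-t)d$ on $B$, and $d^2=0$. For homogeneous $x\in B^+$ put
\[
hx=(-1)^{|x|}xv_1-v_1x .
\]
Write $[j]=1+t+\dots+t^{j-1}$.

\begin{lemma}\label{lem:h}
\begin{enumerate}
\item[(I)] We have $hB^+\subseteq B^+$, and $dh+hd=[\,|\nu|\,]$ on $B^+\cap B_\nu$.
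\item[(II)] Right multiplication by $v_1$ descends to $\Lambda$. It sends $\bar s_S$ to $\bar s_{S\cup1}$ if $1\notin S$, and to $0$ otherwise.
\item[(III)] The class $\cl(hx)$ is obtained, up to the sign $(-1)^{|x|}$, from $\cl(x)\in V\otimes\Lambda$ by right multiplication by $v_1$ in the second factor.
\end{enumerate}
\end{lemma}

\begin{proof}
(I) By Lemma~\ref{lem:calc}(II), both $D_a(v_1x)$ and $(-1)^{|x|}D_a(xv_1)$ equal $x$ if $a=1$, and $0$ otherwise. So $hx\in B^+$. By Lemma~\ref{lem:calc}(III),
\[
\delta hx=(-1)^{|x|}\delta(x)v_1+x-t^{|\nu|}x+v_1\delta(x)=(1-t^{|\nu|})x-h\delta x .
\]
Now divide by $1-t$.

(II) For $x\in B^+$ we have $xv_1=\pm(hx+v_1x)\in I$. Hence $Iv_1\subseteq I$. If $1\notin S$ then $s_Sv_1=s_{S\cup1}$. If $1\in S$ then $s_Sv_1$ has a content that does not occur in $\Lambda$.

(III) This holds because $v_1x\in VI$.
\end{proof}

\section{Main Theorem}\label{s:main}

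\subsection{The key Lemma: a pair of generators for each labelled block}

\begin{lemma}\label{lem:key}
The algebra $B\otimes\KK$ has a set of free generators consisting of
\begin{itemize}
\item the element $\xi=v_1v_1$, which has $\delta\xi=0$;
\item for each block $b$ in \eqref{eq:blocks}, two elements $x_b,\tilde x_b$ with the charge of $b$, of degrees $\deg b$ and $\deg b+1$. If $l$ is the label of $b$, then
\[
\delta\tilde x_b=(1-t^{l})\,x_b,\qquad \delta x_b=0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
We work over $\KK$. By Lemma~\ref{lem:free} it is enough to lift a basis of $\G$, one charge $\nu$ at a time. Put $j=|\nu|$. Let $\G^p$ be the part of $\G$ of charge $\nu$ with $p$ letters $v_1$. By (\ref{pa:Gbasis}) there are three cases. Note that $\delta$ kills any element without letters $v_1$.

\medskip\noindent
\emph{Case 1: $\nu=0$.} Only $\G^2$ is nonzero, and it is spanned by $v_1\otimes\bar v_1=\cl(\xi)$. Directly from the definitions, $\xi\in B$ and $\delta\xi=0$.

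\medskip\noindent
\emph{Case 2: one entry of $\nu$ is $2$ and the others are $0$ or $1$.} Here $\G^0$ and $\G^1$ have rank $1$, and $\G^2=0$. Let $x\in B$ be a homogeneous lift of a basis of $\G^0$. By Lemma~\ref{lem:h}, $hx$ lifts a basis of $\G^1$, and $\delta hx=(1-t^j)x$. The pair $(x,hx)$ gives the first row of \eqref{eq:blocks}.

\medskip\noindent
\emph{Case 3: $\nu$ is the indicator of a nonempty set $S\subseteq\{2,\dots,m\}$.} Here $\G^0,\G^1,\G^2$ have ranks $j-1,\,j,\,1$.

Let $a_0=\max S$. There is $c\in\KK$ for which
\[
v_1\otimes\bar s_S-c\,v_{a_0}\otimes\bar s_{(S\setminus a_0)\cup1}
\]
lies in $\G^1$, because the second basis element here maps to $\bar s_{S\cup 1}$. Let $\eta\in B$ be a homogeneous lift of this element.

By Lemma~\ref{lem:h}(II,III), $h$ induces an isomorphism from $\G^0$ onto the set of elements of $\G^1$ whose coefficient at $v_1\otimes\bar s_S$ is zero. So $\G^1$ is the direct sum of this image and $\KK\,\cl(\eta)$. Also $\cl(h\eta)=\pm v_1\otimes\bar s_{S\cup1}$, which is a basis of $\G^2$.

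If $j=1$ then $d\eta$ has degree $1$, so $d\eta=0$ and $dh\eta=\eta$. The single pair $(dh\eta,h\eta)$ gives the last row of \eqref{eq:blocks}, and we are done.

Now let $j\ge2$. We claim that $\cl(d\eta)$ is part of a basis of $\G^0$. Write $\eta=\sum_av_a\eta_a$. By Lemma~\ref{lem:calc}(II), the equation $D_1\eta=0$ reads
\[
\eta_1=\sum_av_aD_1(\eta_a)+(1-t)\sum_{b>1}v_bD_b(\eta_1).
\]
By Lemma~\ref{lem:calc}(III), $\delta\eta=t^j\eta_1-\sum_av_a\delta(\eta_a)$. Hence
\[
\delta\eta=\sum_av_a\,(t^jD_1-\delta)(\eta_a)+(1-t)\,t^j\sum_{b>1}v_bD_b(\eta_1).
\]
Choose $b\in S\setminus a_0$. By the choice of $\eta$ we have $\eta_b\in I$ and $\bar\eta_1=\bar s_S$. Since $D_1$, $D_b$ and $\delta$ preserve $I$, the coefficient of $v_b\otimes\bar s_{S\setminus b}$ in $\cl(\delta\eta)$ is $\pm(1-t)t^j$. So in $\cl(d\eta)$ it is the unit $\pm t^j$. This coefficient is one of the free coordinates of (\ref{pa:Gbasis})(b), and the claim follows.

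Choose homogeneous $x_1,\dots,x_{j-2}\in B$ so that $d\eta,x_1,\dots,x_{j-2}$ lift a basis of $\G^0$. Then $\eta,\,hd\eta,\,hx_1,\dots,hx_{j-2}$ lift a basis of $\G^1$. Since $dh\eta=[j]\eta-hd\eta$, we may replace $hd\eta$ by $dh\eta$ in this list. Together with $h\eta$, our generators now fall into the pairs
\[
(x_i,\,hx_i)\quad(1\le i\le j-2),\qquad (d\eta,\,\eta),\qquad (dh\eta,\,h\eta).
\]
Here $\delta hx_i=(1-t^j)x_i$, and in the other two pairs the multiplier is $1-t$. The first members have degrees $j$, $j$ and $j+1$. These are the last three rows of \eqref{eq:blocks}.
\end{proof}

\subsection{Statement and proof}

For $g\ge1$ let $A_g=\sum_na_{n,g}X^n$. Let $\mathsf e_j$ be the elementary symmetric polynomials in $\zeta=(\zeta_2,\dots,\zeta_m)$, and put $\chi_j=\mathsf e_1\mathsf e_{j-1}-2\mathsf e_j$. Define
\[
P_0=\frac{(1+X)^m}{1-X^2},\qquad P_1=\frac1{1-mX},
\]
and for $q\ge2$,
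\begin{equation}\label{eq:Pq}
P_q=\frac{(1+X)^m}{q^{m-1}}\sum_{\zeta}\;\Bigl(1-X^2-(1+X)\sum_{2\le j\le m,\;q\mid j}\chi_j(\zeta)X^j\Bigr)^{-1}.
\end{equation}
Here $\zeta$ runs over all $(m-1)$-tuples of $q$-th roots of unity. Note that $P_q=P_0$ for $q>m$.

\begin{theorem}\label{th:main}
Let $m\ge2$.
\begin{enumerate}
\item[(A)] There is an isomorphism of complexes
\[
C\otimes\KK\;\cong\;\bigoplus_\beta\Kos\bigl(1-t^{g(\beta)},0,\dots,0\bigr)[\deg\beta].
\]
The sum is over all finite sequences of blocks. The Koszul complex for $\beta$ has $m+\ell(\beta)$ entries, and $[p]$ here raises degrees by $p$.
\item[(B)] Over $\kk=\Z[t]$, the homology $H_n(R_{(m)})$ is given by \eqref{eq:answer} and \eqref{eq:mult}.
\item[(C)] We have $\sum_nf_nX^n=P_0$. With $\mu$ the M\"obius function,
\[
A_g=\frac1{1+X}\sum_{l\ge1}\mu(l)\,(P_{gl}-P_0).
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (A)]
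For a labelled block $b$ let $E_b$ be the span of $x_b,\tilde x_b$. Let $E_\xi$ be the span of $\xi$. By Lemma~\ref{lem:key}, $B\otimes\KK$ is the direct sum of the products $E_{b_1}\cdots E_{b_r}\cong E_{b_1}\otimes\dots\otimes E_{b_r}$, over all sequences $\beta=(b_1,\dots,b_r)$.

By Lemma~\ref{lem:calc}(III) each product is a subcomplex. Its differential is that of the tensor product, except that the differential of the $i$-th factor is multiplied by a fixed power of $t$. So it is a Koszul complex, shifted by $\deg\beta$. Up to units, its entries are the elements $1-t^l$, where $l$ runs over the labels in $\beta$.

Substitute this into \eqref{eq:sectors}, and put $\nu=\nu(\beta)$. The summand for $\beta$ becomes a shifted Koszul complex with $m+\ell(\beta)$ entries. Up to units, these are the elements $1-t^p$, where $p$ runs over $|\nu|,\nu_2,\dots,\nu_m$ and the labels. For $p\ge p'$ we have
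\[
(1-t^p)-t^{p-p'}(1-t^{p'})=1-t^{p-p'} .
\]
So Euclid's algorithm brings the row of entries to $(1-t^{g(\beta)},0,\dots,0)$ by elementary operations. Now apply (\ref{pa:kos}).
\end{proof}

\begin{proof}[Proof of (B)]
First work over $\KK$. If $\ell(\beta)=0$ then $\beta=\xi^r$, and its summand has zero differential. It contributes a free module of rank $\binom m{n-2r}$ in degree $n$. Otherwise $1\le g(\beta)\le m$, since every label is at most $m$. The summand then contributes $\binom{m+\ell(\beta)-1}{n-\deg\beta}$ copies of $\KK/(1-t^{g(\beta)})=\kk/(1-t^{g(\beta)})$. This is the required formula over $\KK$.

To descend to $\kk$, put $c_{S,r}=U(s_S\xi^r)$. No colour $a\ge2$ is repeated in $s_S\xi^r$, so $c_{S,r}$ has integer coefficients. It is a cycle, by \eqref{eq:sectors}. Let $Z\subset C$ be the $\kk$-span of the $c_{S,r}$. Then $Z\otimes\KK$ is the sum of the summands in (A) with $\ell(\beta)=0$.

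Each $c_{S,r}$ equals $s_S\xi^r$ plus words of smaller weight, and the words $s_S\xi^r$ are distinct. So $Z$ is free of rank $f_n$ in degree $n$, and $Q=C/Z$ is a complex of free modules.

Filter $Q$ by weight. The part of $\partial$ that preserves weight is $D_1-\delta$. The words $s_S\xi^r$ span $\bigoplus_Ss_SB_0$, where $B_0$ is the part of charge $0$. So by \eqref{eq:D1} the associated graded complex of $Q$ is
\[
\bigoplus_{\nu\neq0}\Kos\bigl(1-t^{|\nu|},0,\dots,0\bigr)\otimes(B_\nu,-\delta).
\]
Modulo $t$ the first entry is $1$, so this complex becomes acyclic. The filtration is finite in each degree, so $Q/tQ$ is acyclic. Hence $t$ acts bijectively on $H_n(Q)$. It follows that $H_n(Q)=H_n(Q\otimes\KK)$, which is the torsion module in \eqref{eq:answer}.

As $Z$ is free with zero differential, the connecting maps $H_{n+1}(Q)\to Z_n$ vanish. We obtain exact sequences
\[
0\to Z_n\to H_n(C)\to H_n(Q)\to0 .
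\]
They split after inverting $t$, by (A). The group $\mathrm{Ext}^1_\kk(\kk/(1-t^g),\kk)\cong\kk/(1-t^g)$ is unchanged by inverting $t$. So they split over $\kk$.
\end{proof}

\begin{proof}[Proof of (C)]
The formula for the $f_n$ is immediate. For $q\ge1$ put
\[
\Pi_q=\sum_{\beta\,:\,q\mid g(\beta)}X^{\deg\beta}(1+X)^{m+\ell(\beta)} .
\]
By \eqref{eq:mult},
\[
\Pi_q=P_0+(1+X)\sum_{g\ge1,\;q\mid g}A_g .
\]
By M\"obius inversion it is enough to show that $\Pi_q=P_q$.

By (A), $\Pi_1$ is the series of ranks of $C$, which is $P_1$.

Let $q\ge2$. Then $q$ divides $g(\beta)$ if and only if it divides every label in $\beta$ and every entry of $\nu(\beta)$. The blocks with label $j\ge2$ have degree $j$. The sum of $\zeta^\nu$ over these blocks is $\mathsf m+(j-2)\mathsf e_j$, where $\mathsf m$ is the monomial symmetric polynomial of shape $(2,1^{j-2})$. This sum equals $\chi_j$, since $\mathsf e_1\mathsf e_{j-1}=\mathsf m+j\,\mathsf e_j$.

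Thus the geometric series in \eqref{eq:Pq} is the sum of $X^{\deg\beta}(1+X)^{\ell(\beta)}\zeta^{\nu(\beta)}$ over the sequences whose labels are all divisible by $q$. Averaging over $\zeta$ imposes the condition on $\nu(\beta)$.
\end{proof}

\subsection{Consequences}

\begin{corollary}
Conjecture~\ref{con:PW} is true.
\end{corollary}

\begin{proof}
Let $m=2$. Then $P_0=(1+X)/(1-X)$, so $f_n=2$ for $n\ge1$. Also $\chi_2=\zeta_2^2$, which is $1$ for $\zeta_2=\pm1$. So
\[
P_2=\frac{(1+X)^2}{1-2X^2-X^3}=\frac{1+X}{1-X-X^2},
\qquad
A_2=\frac1{1-X-X^2}-\frac1{1-X}.
\]
Hence $a_{n,2}=F_{n+1}-1=F_1+\dots+F_{n-1}$. The identity $P_1=P_0+(1+X)(A_1+A_2)$ gives $a_{1,1}=0$ and the stated recursion for $a_{n,1}$.
\end{proof}

\begin{corollary}\label{cor:first}
Let $g\ge2$. If $g>m$ then $a_{n,g}=0$ for all $n$. If $g\le m$ then $a_{n,g}=0$ for $n<g(g-1)$, and
\[
a_{g(g-1),\,g}=(m-1)(m-2)\cdots(m-g+1).
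\]
\end{corollary}

\begin{proof}
The first claim holds because every label is at most $m$. Let $g\le m$ and $g(\beta)=g$. Then $\beta$ has a labelled block, and each of its labelled blocks has degree and label equal to $|\nu|$, a multiple of $g$. Such a block involves at least $g-1$ colours. Each of these occurs at least $g$ times in $\nu(\beta)$. So $\deg\beta\ge g(g-1)$.

Equality holds exactly when $\beta$ has no term $\xi$, and $\nu(\beta)$ consists of $g-1$ colours, each taken $g$ times. In that case $\beta$ consists of $g-1$ blocks of label $g$ from the first row of \eqref{eq:blocks}, and each of the $g-1$ colours is doubled in exactly one of them. There are $\binom{m-1}{g-1}(g-1)!$ such sequences. Each contributes $1$ to $a_{g(g-1),g}$.
\end{proof}

\mdef Similarly $a_{2,1}=\binom m2$, so the order $1-y^2$ occurs in every rank $m\ge2$. Corollary~\ref{cor:first} explains why no orders other than $1-y^2$ and $1-y^4$ are seen in rank $2$, or in degrees below $6$. Expanding Theorem~\ref{th:main}(C) gives
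\[
a_{2,2}=m-1,\qquad a_{3,2}=m(m-1),\qquad a_{4,2}=\tfrac12(m-1)(m^2+m+2),
\]
in agreement with \cite{PW2,CC}.

\section{Discussion and further questions}

\mdef Theorem~\ref{th:main}(A) is a statement about complexes. It therefore gives the homology and cohomology with coefficients in any $\KK$-module. For example, over $\mathbb C$ with $t$ a primitive $q$-th root of unity, the Poincar\'e series is $P_q$. If $t\ne0$ is not a root of unity, it is $P_0$. So for $R_{(m)}$ the exceptional nonzero values of $t$ are exactly the roots of unity of order at most $m$.

\mdef Low-degree cocycles of set-theoretic solutions give invariants of knots and knotted surfaces \cite{CES}. The classes of Corollary~\ref{cor:first} with $g\ge3$ begin in degree $6$. It would be interesting to find a topological meaning for them.

\mdef The list in \cite{MR} contains other operators whose columns sum to $1$. They have several nations, each with its own parameter, or counties with several colours. We have not treated these. With several parameters, the Koszul complexes that one would expect in place of \eqref{eq:sectors} can no longer be reduced by Euclid's algorithm.

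\appendix
\section{Applying the recipe in ranks $2$ and $3$}\label{s:app}

\mdef For $m=2$ there are three blocks, all of degree $2$. They are $\xi$, a block of charge $2$ and label $2$, and a block of charge $1$ and label $1$. For the last two one can take $x_b=v_2v_2$ and $x_b=v_1v_2+t\,v_2v_1$. The first multiplicities are as follows.
\[
\begin{array}{c|cccccc}
n&1&2&3&4&5&6\\ \hline
f_n&2&2&2&2&2&2\\
a_{n,1}&0&1&2&6&13&30\\
a_{n,2}&0&1&2&4&7&12
\end{array}
\]

\mdef For $m=3$ we have $\chi_2=\zeta_2^2+\zeta_3^2$ and $\chi_3=\zeta_2\zeta_3(\zeta_2+\zeta_3)$. Hence
\[
P_2=\frac{1+X}{1-2X},\qquad
P_3=\frac{(1+X)^2}{3}\Bigl(\frac1{1-X-2X^3}+\frac2{1-X+X^3}\Bigr).
\]
In particular $a_{n,2}=2^n-2$ for $n\ge1$. The first multiplicities are as follows.
\[
\begin{array}{c|cccccc}
n&1&2&3&4&5&6\\ \hline
f_n&3&4&4&4&4&4\\
a_{n,1}&0&3&12&45&150&481\\
a_{n,2}&0&2&6&14&30&62\\
a_{n,3}&0&0&0&0&0&2
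\end{array}
\]
The two summands $\kk/(1-y^6)$ in degree $6$ come from the two orderings of the blocks with charges $(2,1)$ and $(1,2)$.

\end{document}
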